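# The Complexity of Model Checking Parse Trees, Grammar by Grammar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parse forest model checking asks whether some parse tree of a given word satisfies a given formula of propositional dynamic logic (PDL). Boral and Schmitz determined its worst-case complexity on four classes of grammars. We classify its complexity for *every* context-free grammar, in each of the six logics they define. The problem is always in P, NP-complete, PSpace-complete or ExpTime-complete, and explicit conditions on the grammar tell which. We also extend their PSpace upper bounds to the two-way μ-calculus and to a strictly larger class of grammars. No grammar can be added to this class unless PSpace = ExpTime.

## 1. The problem and previous results

Formulas are interpreted on finite ordered labelled trees:

$$\varphi ::= X\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\pi\rangle\varphi,\qquad \pi ::= \alpha\mid\varphi?\mid\pi;\pi\mid\pi+\pi\mid\pi^*.$$

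Here $X$ is a label, and the *axis* $\alpha$ is one of $\downarrow,\uparrow,\to,\leftarrow$ (child, parent, next sibling, previous sibling). Converse can be pushed down to the axes. We write $[\pi]\varphi$ for $\neg\langle\pi\rangle\neg\varphi$. A tree satisfies a formula if its root does, and this can be checked in polynomial time [10].

We consider the six logics of [3]:

- **Reg** is the full logic, also called Regular XPath.
- **Cond** allows stars only in the form $(\alpha;\varphi?)^*$.
- **Core** allows stars only in the form $\alpha^*$.
- **Reg↓**, **Cond↓** and **Core↓** are their fragments with $\downarrow$ as the only axis.

The problem **PFMC** takes a context-free grammar $G$, a word $w$ and a formula $\varphi$. It asks whether some parse tree of $w$ satisfies $\varphi$. In **PFMC$(G,L)$**, the grammar is fixed and $\varphi$ ranges over the logic $L$.

To my knowledge, the best previous results are those of Boral and Schmitz [3], building on [1, 2]:

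| Class of grammars | PFMC |
|---|---|
| all | ExpTime-complete |
| acyclic | PSpace-complete |
| ε-free | PSpace-complete |
| acyclic and ε-free | NP-complete |

Their lower bounds hold for Core↓. They use specially designed grammars, so they do not determine the complexity for a given grammar. For grammars having both a cycle and an ε-production, their only upper bound is ExpTime. They also show that Reg satisfiability under non-recursive DTDs is in PSpace.

## 2. Definitions and new results

Let $G$ have nonterminals $N$, terminals $\Sigma$ and axiom $S$. Let $m\ge1$ bound the length of its right-hand sides. We assume that every nonterminal occurs in some parse tree, since useless symbols can be removed in polynomial time.

An *$X$-tree* is a derivation tree with root label $X$ and leaves in $\Sigma\cup\{\varepsilon\}$. As in [3], a production $A\to\varepsilon$ creates one leaf labelled $\varepsilon$. Heights count edges.

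An *$(A,B)$-context* $c$ is like an $A$-tree, except that one leaf, the *hole*, is labelled $B\in N$. Its *spine* is the path from the root to the hole, and its *depth* is the length of that path. The subtrees hanging off the spine are its *side trees*. Its *yield* is the pair of words to the left and right of the hole. We write $c[t]$ and $cc'$ for substitution into the hole.

An *$A$-pump* is an $(A,A)$-context of positive depth. An *$A$-loop* is an $A$-pump with yield $(\varepsilon,\varepsilon)$. A loop is *primitive* if no interior node of its spine is labelled $A$. Every loop is a product of primitive loops.

### Views

Each logic has a *view*, which assigns a *direction* to each child of a node.

- Reg, Cond and Core have the *ordered view*. The $i$-th child has direction $\downarrow_i$, defined as the path $\downarrow;(\neg\langle\leftarrow\rangle\top)?;\to^{i-1}$.
- The other three logics have the *downward view*. Every child has direction $\downarrow$.

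The *type* of a tree is defined recursively. It consists of the root label and the **set** of pairs (direction, type) of the root's children. Equality of types is equality of trees in the ordered view and bisimilarity in the downward view. In both views it is decidable in polynomial time, and trees of equal type satisfy the same formulas of the corresponding logics.

The *trace* of a context is a word with one letter $(X,\delta,Y,U)$ for each spine edge. Here $X$ and $Y$ label the upper and lower node of the edge, $\delta$ is its direction, and $U$ is the set of pairs (direction, type) of the other children of the upper node.

The trace of $cc'$ is the concatenation of the two traces. The trace of $c$ determines the height of $c$. Together with the type of $t$, it determines the type of $c[t]$.

**Definition.**

- $G$ is *explosive* if $A\Rightarrow^*AA$ and $A\Rightarrow^*\varepsilon$ for some $A\in N$.
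- $G$ is *cyclic* if it has a loop, that is, if $A\Rightarrow^+A$ for some $A$.
- A *fork* is a pair of $A$-pumps, for some $A$, with the same yield and the same depth but different traces.
- A fork is *silent* if its pumps are loops.

### Results

**Theorem 1 (classification).** Let $G$ be any context-free grammar and $L$ any of the six logics. Take forks in the view of $L$. The complexity of PFMC$(G,L)$ is given by the first row that applies:

| $L$ is Reg or Reg↓ | $L$ is Core, Cond, Core↓ or Cond↓ | Complexity |
|---|---|---|
| $G$ is explosive | $G$ is explosive | ExpTime-complete |
| $G$ is cyclic | $G$ has a silent fork | PSpace-complete |
| $G$ has a fork | $G$ has a fork | NP-complete |
| otherwise | otherwise | in P |

In the first two rows, hardness holds for a single word $w$. The polynomial bounds in the last two rows depend on $G$.

**Theorem 2 (uniform upper bound).** With $G$ part of the input, PFMC is in PSpace on non-explosive grammars. This remains true when $\varphi$ is a two-way alternating parity automaton, or a formula of the modal μ-calculus over the four axes.

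Acyclic grammars and ε-free grammars are non-explosive, so Theorem 2 contains both PSpace upper bounds in the table of Section 1. By Theorem 1, adding any single further grammar makes the problem ExpTime-hard.

The following examples show that the distinctions in Theorem 1 all matter. The second grammar is neither acyclic nor ε-free.

| Productions besides $S\to a$ | Reg | Reg↓ | Core, Cond | Core↓, Cond↓ |
|---|---|---|---|---|
| $S\to SS,\ S\to\varepsilon$ | ExpTime | ExpTime | ExpTime | ExpTime |
| $S\to SB,\ S\to BS,\ B\to\varepsilon$ | PSpace | PSpace | PSpace | P |
| $S\to S,\ S\to aS$ | PSpace | PSpace | NP | NP |
| $S\to S$ | PSpace | PSpace | P | P |
| $S\to aS,\ S\to Sa$ | NP | P | NP | P |

## 3. Two structural lemmas

**Lemma 3.**

(a) The trace of a primitive $A$-loop is never a proper prefix of the trace of another.

(b) $G$ has a silent fork iff some $A$ has two primitive loops with different traces.

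(c) If $G$ is not explosive, the only nodes labelled $A$ in a primitive $A$-loop are its root and its hole.

*Proof.* (a) In such a trace the last letter, and no other, has lower label $A$.

(b) If primitive $A$-loops $c,c'$ have different traces, then $cc'$ and $c'c$ form a silent fork by (a). If all primitive $A$-loops have the same trace, then the trace of any $A$-loop is a power of it, and so is determined by the depth.

(c) An $A$ in a side tree would give $A\Rightarrow^*AA$ and $A\Rightarrow^*\varepsilon$. ∎

The next lemma adapts the classical bound on the Strahler numbers of derivation trees of non-expansive grammars; see [7].

If $A\Rightarrow^*\varepsilon$, let $\lambda(A)$ be the number of nonterminals that occur in $A$-trees of empty yield. Put $\lambda(\varepsilon)=0$. Consider a node with label $X$ whose subtree has yield $y$. Its *rank* is $\lambda(X)$ if $y=\varepsilon$, and $|N|+1+\lfloor\log_2|y|\rfloor$ otherwise.

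**Lemma 4.** Let $G$ be non-explosive.

(a) No child has larger rank than its parent, and at most one child has the same rank.

(b) An $X$-tree of height at most $h$ and yield length at most $n$ has at most $(n+1)K^{|N|+1}$ nodes, where $K=(h+1)(m+1)$.

*Proof.* (a) For a parent with nonempty yield, this holds because yield lengths add up.

Consider a parent with empty yield and label $A$, and a child labelled $B\in N$. Every nonterminal counted by $\lambda(B)$ is counted by $\lambda(A)$. If $\lambda(B)=\lambda(A)$, then $A$ occurs in a $B$-tree of empty yield, so $B\Rightarrow^*A$. Two such children would make $G$ explosive.

(b) We show by induction that a tree of empty yield and root rank $k$ has at most $K^k$ nodes. For $k=0$ it is a leaf. For $k>0$, its nodes of rank $k$ form a path by (a), so its size is at most $(h+1)(1+mK^{k-1})\le K^k$.

A tree of nonempty yield has at most $n(h+1)$ nodes of nonempty yield. Each has at most $m$ children of empty yield, and their subtrees have size at most $K^{|N|}$. ∎

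## 4. The PSpace and ExpTime upper bounds

We use the strategy-annotation method of Vardi [12], organised so that Lemma 4 bounds the recursion depth.

### Automata

An automaton has a finite set $Q$ of states, with an initial state $q_0$. Each state has a priority and belongs to one of the players ∃ and ∀. For each state and label, the automaton lists moves $(\alpha,q')$, where $\alpha$ is an axis or "stay".

On a tree this defines a game on positions (node, state). A player who cannot move loses. An infinite play is won by ∃ iff the largest priority seen infinitely often is even. The tree is accepted if ∃ wins from (root, $q_0$).

The usual evaluation game turns a μ-calculus formula into such an automaton of polynomial size. The same holds for Reg, by induction on the formula:

- Labels and conjunctions are immediate.
- Negation exchanges the players and adds 1 to all priorities.
- For $\langle\pi\rangle\psi$, player ∃ walks in the tree while simulating a word automaton for $\pi$, in states of priority 1. At a test, ∀ may switch to the automaton of the tested formula. In a final state, ∃ may switch to the automaton of $\psi$.

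### Records

An *annotation* of an $X$-tree $t$ consists of a set $W$ of positions and a set $E$ of moves of the game on $t$, each with both ends in $W$. It is *good* if:

1. every move from a ∀-position of $W$ is in $E$;
2. every ∃-position of $W$ that is not at the root has an outgoing move in $E$;
3. no nonempty closed $E$-walk has odd maximal priority.

The restriction of a good annotation to a subtree is good. Parity games are positionally determined [6]. Hence $t$ is accepted iff it has a good annotation in which (root, $q_0$) lies in $W$ and condition 2 also holds at the root.

Suppose the yield of $t$ occupies a given interval of $w$. The *record* of a good annotation of $t$ consists of:

- the root label and the interval;
- the states $q$ with (root, $q$) in $W$, and which of these positions have an outgoing move in $E$;
- all triples $(q,p,q')$ such that some nonempty $E$-walk from (root, $q$) to (root, $q'$) has maximal priority $p$.

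Records have polynomial size. The record shows whether the annotation witnesses an accepted parse tree of $w$.

### Combining records

Take a production, a new root $x$, and records with matching labels and consecutive intervals for its children $x_1,\dots,x_k$. A move is *new* if it stays at $x$ or joins two distinct nodes among $x,x_1,\dots,x_k$. Every other move lies within one child's subtree.

Guess the part of $W$ at $x$ and the new moves belonging to $E$. Conditions 1 and 2 can be checked from these guesses and the children's records.

Now form a graph on $\{x,x_1,\dots,x_k\}\times Q$. Its edges are the chosen new moves and the children's triples, each weighted by its maximal priority. Any $E$-walk between these positions splits into new moves and walks within a single child's subtree. So this graph represents exactly those $E$-walks, with their maximal priorities. A closed $E$-walk either lies within one child's subtree or uses a new move. We can therefore check condition 3 and compute the record at $x$ in polynomial time.

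Leaves are handled in the same way, with $k=0$. By induction, the obtainable records are exactly the records of good annotations.

There are exponentially many records and combination steps. Saturation thus gives an **ExpTime** algorithm for all grammars.

### Proof of Theorem 2

Define a nondeterministic procedure $\mathrm{Gen}(k)$. It starts by guessing the record of a leaf. If $k>0$, it then repeats the following step any number of times:

> Choose a production and use the current record for one child. Obtain records for the other children by calls to $\mathrm{Gen}(k-1)$. Combine them into the new current record.

Finally it returns the current record.

Every returned record is obtainable. Conversely, take a tree with a good annotation and root rank at most $k$. Descend from the root to a leaf, always choosing a child of maximal rank. By Lemma 4(a), all subtrees hanging off this path have rank below $k$. By induction on $k$, the procedure can produce the root's record by climbing this path.

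It suffices to take $k=|N|+1+\lfloor\log_2(|w|+1)\rfloor$. Each recursion level stores at most $m+1$ records. The algorithm therefore uses polynomial space, and Savitch's theorem completes the proof. ∎

## 5. The NP and P upper bounds

Fix $G$ and $L$ such that neither of the first two rows of Theorem 1 applies.

We first prove an analogue, for trees and all four axes, of the stuttering principle of linear temporal logic [9].

**Lemma 5.** Let $\varphi$ be a Cond formula with at most $r$ occurrences of axes. Let $d$ be an $(S,A)$-context, $c$ an $A$-pump and $s$ an $A$-tree. Then the trees $t_n=dc^n[s]$ with $n\ge2r$ all agree on $\varphi$.

*Proof.* Let $U_\alpha(\psi,\chi)$ say that some $\alpha$-path of positive length ends in $\chi$ and satisfies $\psi$ at its interior nodes. Expand compositions, unions and tests, and use

$$\langle\alpha\rangle\chi\equiv U_\alpha(\bot,\chi),\qquad \langle(\alpha;\psi?)^*\rangle\chi\equiv\chi\vee U_\alpha(\psi,\psi\wedge\chi).$$

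This rewrites $\varphi$ in terms of labels, Boolean connectives and the operators $U_\alpha$, nested to depth at most $r$. The *$r$-colour* of a node is the set of such formulas of depth at most $r$ that hold there.

Cut $t_n$ into $n+2$ *parts*: first $d$ with its hole, then $n$ copies of $c$ with hole but without root, and last $s$ without root. Siblings always lie in the same part.

We claim that there are coloured parts, independent of $n$, such that for all $n\ge2r$ the $r$-coloured tree $t_n$ is

$$C_0\cdots C_r\;M^{\,n-2r}\;C'_r\cdots C'_0 .$$

The lemma follows, since the root lies in $C_0$.

The claim is clear for $r=0$. Assume it for $r$. Let $n\ge2r+2$, and let $U=U_\alpha(\psi,\chi)$ with $\psi,\chi$ of depth at most $r$. The formula $U$ holds at a node iff some $\alpha$-successor satisfies $U'=\chi\vee(\psi\wedge U)$.

- For $\alpha\in\{\to,\leftarrow\}$, the values of $U$ in a part depend only on the coloured part.
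- For $\alpha={\uparrow}$, they also depend on one input bit: the value of $U'$ at the hole of the preceding part. The part passes the corresponding bit to the following part.
- For $\alpha={\downarrow}$, the input bit says whether some child of the part's hole satisfies $U'$. The part passes the corresponding bit to the preceding part.

In the last two cases, the output bit is a monotone function of the input bit, and this function depends only on the coloured part. Every monotone map $\{0,1\}\to\{0,1\}$ is idempotent. So once the bit has crossed one copy of $M$, further copies do not change it.

Thus all copies of $M$ except the first and the last receive the same values of $U$. These values, and the values in all remaining parts, are independent of $n$. This proves the claim for $r+1$. ∎

**Lemma 6.** If some parse tree of $w$ satisfies $\varphi\in L$, then one of height at most $h=(|w|+1)\,|N|\,(2|\varphi|+1)$ does.

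*Proof.* Let $r=|\varphi|$, and let $t$ be a satisfying parse tree with the fewest nodes. Suppose its height exceeds $h$. Then some branch has $2r+2$ nodes with the same label $A$ and the same yield length. Hence

$$t=d\,c_1\cdots c_{2r+1}[s]$$

for some primitive $A$-loops $c_i$.

For Reg and Reg↓ this is impossible, because $G$ is acyclic. For the other logics $G$ has no silent fork, so the $c_i$ all have the same trace by Lemma 3(b).

Let $t'=d\,c_1\cdots c_{2r}[s]$. The trees $t$ and $t'$ have the types of $dc_1^{2r+1}[s]$ and $dc_1^{2r}[s]$ respectively. By Lemma 5, $t'$ satisfies $\varphi$. It is a smaller parse tree of $w$, a contradiction. ∎

By Lemma 4(b), parse trees of $w$ of height at most $h$ have polynomial size. Guessing one and checking it shows that PFMC$(G,L)$ is in **NP**.

Wich [13] showed that an acyclic grammar is either exponentially or polynomially ambiguous, using a criterion on pumping trees. The next lemma is a version of the polynomial half that allows cycles and counts types.

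**Lemma 7.** Suppose $G$ has no fork. For any word $y$ of length at most $n$, the $X$-trees with yield $y$ and height at most $h$ have only polynomially many types, in $n$ and $h$.

*Proof.* First, two $(A,B)$-contexts $c,c'$ of equal yield and depth have equal traces, provided some $(B,A)$-context $g$ exists. Otherwise $cg$ and $c'g$ would form a fork.

The *level* of a symbol $X$ is the number of nonterminals that occur in $X$-trees. Let $T_k$ be the maximum of the number of types in question, over all such $y$ and all $X$ of level at most $k$. Then $T_0=1$.

Take an $A$-tree with $A$ of level at most $k$. Choose a deepest node $x$ whose label $B$ admits a $(B,A)$-context; the root qualifies. The labels of the children of $x$ have level below $k$. By the first paragraph, the type of the tree is determined by:

- the production at $x$ and the depth of $x$;
- the at most $m+1$ positions in $y$ that delimit the yields of the children of $x$;
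- the types of these children.

Hence $T_k\le|G|(h+1)(n+1)^{m+1}T_{k-1}^m$. Since $k\le|N|$ and $G$ is fixed, this bound is polynomial. ∎

Suppose now that $G$ has no fork, and take $h$ from Lemma 6. For $j=0,\dots,h$, each symbol $X$ and each factor $y$ of $w$, compute one representative of every type of $X$-tree with yield $y$ and height at most $j$.

To pass from $j$ to $j+1$, try all productions, all splittings of $y$ and all tuples of at most $m$ representatives, and discard repeated types. By Lemmas 4(b) and 7 this takes polynomial time. Finally, evaluate $\varphi$ on the representatives for $S$, $w$ and $h$. So PFMC$(G,L)$ is in **P**.

This proves all upper bounds in Theorem 1.

## 6. Lower bounds

For each $A\in N$, fix an $(S,A)$-context $d_A$ and an $A$-tree $s_A$ with the fewest nodes. Only the root of $s_A$ is labelled $A$. Powers of paths are written out in full. All reductions below are computable in logarithmic space.

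### 6.1 Reading pumps

**Lemma 8.** Let $c_0,c_1$ be $A$-pumps, neither of whose traces is a prefix of the other, and let $\theta$ be a formula. There are paths $\rho_0,\rho_1$, built from directions, labels and $\theta$ without further stars, with the following properties.

- They lead only from $A$-nodes to proper descendants labelled $A$.
- Suppose a tree contains a copy of $c_a$ such that $\theta$ holds on its spine and fails at the roots of its side trees. Then, from the root of this copy, $\rho_a$ leads exactly to its hole and $\rho_{1-a}$ leads nowhere.

*Proof.* A type $\tau=(X,U)$ is defined by the formula

$$\chi_\tau=X\wedge\bigwedge_{(\delta,\tau')\in U}\langle\delta\rangle\chi_{\tau'}\wedge\bigwedge_\delta[\delta]\bigvee_{(\delta,\tau')\in U}\chi_{\tau'} .$$

To a trace letter $(X,\delta_0,Y,U)$ associate the path

$$\Big(X\wedge\bigwedge_{(\delta,\tau)\in U}\langle\delta\rangle(\neg\theta\wedge\chi_\tau)\wedge\bigwedge_\delta[\delta]\big(\theta\vee\bigvee_{(\delta,\tau)\in U}\chi_\tau\big)\Big)?\;;\;\delta_0\;;\;(\theta\wedge Y)? .$$

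From a spine node above the hole, this path follows the next spine edge if that edge carries the given letter. Otherwise it leads nowhere. Let $\rho_a$ be the composition of these paths along the trace of $c_a$. The two traces differ at a position present in both, which gives the claim. ∎

### 6.2 A fork gives NP-hardness

We work in Core or Core↓, according to the view. Let $c_0,c_1$ be a fork at $A$, and let $H\ge1$ exceed the heights of their side trees. Put $s=c_0^H[s_A]$ and $\theta=\langle\downarrow^H\rangle\top$. Take $\rho_0,\rho_1$ from Lemma 8, and set

$$Z_i=\langle(\rho_0+\rho_1)^{i-1};\rho_1\rangle\top .$$

The trees $d_Ac_{b_1}\cdots c_{b_n}[s]$ with $b\in\{0,1\}^n$ all have the same yield $w_n$. Lemma 8 applies to each displayed pump. So at the hole of $d_A$, the formula $Z_i$ holds iff $b_i=1$.

Let $\psi(z_1,\dots,z_n)$ be a Boolean formula. If it is satisfiable, then one of these trees satisfies $\langle\downarrow^*\rangle\psi(Z_1,\dots,Z_n)$. Conversely, any model of this formula provides a satisfying assignment of $\psi$. This reduces SAT to PFMC$(G,L)$. ∎

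### 6.3 A common reduction

For $r\in\{1,2\}$, an instance of $\mathrm{Der}_r$ consists of Boolean formulas $I(z)$, $F(z)$ and $R(z,z^1,\dots,z^r)$ over $n$-bit vectors. A *derivation* is a finite tree of vectors. Its leaves satisfy $F$, and each inner node has $r$ children, with which it satisfies $R$. The question is whether some derivation has a root satisfying $I$.

The problem $\mathrm{Der}_1$ is PSpace-hard: let the vectors encode configurations of a polynomial-space machine.

The problem $\mathrm{Der}_2$ is ExpTime-hard, since alternating polynomial space equals ExpTime [4]. Here $R$ says that either $z$ is universal with successors $z^1,z^2$, or $z$ is existential with a successor $z^1=z^2$.

Suppose we have formulas $\mathit{Mark},Z_1,\dots,Z_n$, and paths $\nu_1,\dots,\nu_r$ that lead only to proper descendants. Write $Z$ for $(Z_i)_i$ and $\langle\nu_j\rangle Z$ for $(\langle\nu_j\rangle Z_i)_i$. Define

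$$\mathit{Step}=R(Z,\langle\nu_1\rangle Z,\dots,\langle\nu_r\rangle Z)\wedge\bigwedge_j\Big(\langle\nu_j\rangle \mathit{Mark}\wedge\bigwedge_i(\langle\nu_j\rangle Z_i\Rightarrow[\nu_j]Z_i)\Big),$$

$$\Phi=\langle\downarrow^*\rangle\Big(\mathit{Mark}\wedge I(Z)\wedge[\downarrow^*]\big(\mathit{Mark}\Rightarrow F(Z)\vee \mathit{Step}\big)\Big).$$

*If any finite tree satisfies $\Phi$, the instance is positive.* Indeed, a node satisfying $\mathit{Step}$ has a marked $\nu_j$-successor for each $j$. The vector $Z$ at that successor equals $\langle\nu_j\rangle Z$ at the node. By induction on height, every marked node in the subtree witnessing the outer diamond carries the root vector of some derivation.

For the converse, it suffices to *encode* each derivation as an $A$-tree $t$ with a fixed yield, so that:

- the marked nodes of $t$ correspond bijectively to the nodes of the derivation, root to root;
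- $Z$ spells the corresponding vector at each marked node;
- from an inner node of the derivation, $\nu_j$ leads exactly to its $j$-th child.

If the root vector satisfies $I$, then $d_A[t]$ satisfies $\Phi$. Its yield is a fixed word.

### 6.4 A silent fork gives PSpace-hardness

Let $G$ be non-explosive and have a silent fork. We again work in Core or Core↓.

By Lemma 3, there are primitive $A$-loops $c_0,c_1$, neither of whose traces is a prefix of the other, and whose side trees contain no $A$. Apply Lemma 8 with $\theta=\langle\downarrow^*\rangle A$, and put $\sigma=\rho_0+\rho_1$.

In a tree $c_{a_1}\cdots c_{a_\ell}[s_A]$, the $A$-nodes are exactly the boundaries $x_0,\dots,x_\ell$ of the loops. Therefore $\rho_a$ is exactly the relation $\{(x_{j-1},x_j):a_j=a\}$ on this tree. Its yield is that of $s_A$.

A derivation for $\mathrm{Der}_1$ is a sequence of vectors. Choose $a_1\cdots a_\ell$ by writing each vector $b$, starting from the root, as the block

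$$1\,1\,0\,b_1\,0\,b_2\cdots0\,b_n\,0 .$$

The factor $11$ occurs exactly at the beginnings of blocks. So the requirements of Section 6.3 are met by

$$\mathit{Mark}=\langle\rho_1;\rho_1\rangle\top,\qquad Z_i=\langle\sigma^{2i+1};\rho_1\rangle\top,\qquad\nu_1=\sigma^{2n+3}.\qquad∎$$

### 6.5 Explosive grammars are ExpTime-hard for Core↓

We encode bits in the shape of a tree, as is done for variable-free modal logics; see for example [11].

Let $A$ witness that $G$ is explosive. Let $e$ be a smallest $A$-tree of empty yield. Only its root is labelled $A$.

Some $A$-tree of empty yield has two incomparable $A$-nodes. So one of its $A$-nodes has at least two topmost proper $A$-descendants. In the subtree at that node, turn two of these descendants into holes and replace the subtrees at the others by $e$. This gives a two-hole context $f$ of empty yield.

Let $H$ be the height of $f$, and put

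$$\sigma=\sum_{\ell=1}^{H}(\downarrow;\neg A?)^{\ell-1};\downarrow;A?,\qquad\rho=\sigma;(\langle\sigma\rangle\top)? .$$

Let $u$ be a finite unlabelled tree with at most two children per node. Define $\hat u=f(\hat u_1,\hat u_2)$ recursively from the subtrees $u_1,u_2$ at the root's children, using $e$ for a missing child.

The $A$-nodes of $\hat u$ are the roots of copies of $f$ and of $e$. The former correspond to the nodes of $u$ and have $\sigma$-successors, while the latter have none. So on the former, $\rho$ is exactly the child relation of $u$. It remains to encode derivations for $\mathrm{Der}_2$ as such trees $u$.

A *$k$-chain* is a non-branching tree of height $k$. Encode a derivation with root vector $b$ by a downward path $v_0,\dots,v_{n+1}$, with the following additions.

- Attach a 2-chain as a second subtree of $v_0$.
- For $1\le i\le n$, attach a $b_i$-chain as a second subtree of $v_i$.
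- If the derivation is a leaf, give $v_{n+1}$ a 2-chain as its only subtree.
- Otherwise give $v_{n+1}$ two children $y_1,y_2$. The two subtrees below $y_j$ are a $(j-1)$-chain and the encoding of the $j$-th subderivation.

Let $\mathit{Big}=\langle\rho^3\rangle\top$ and $\mathit{Ht}_k=\langle\rho^k\rangle\top\wedge\neg\langle\rho^{k+1}\rangle\top$. Let $\beta=\rho;\mathit{Big}?$.

In $u$, the big nodes are exactly the nodes $v_i$ and $y_j$. Only the nodes $v_0$ have both a big child and a child of height 2. So the requirements of Section 6.3 are met by

$$\mathit{Mark}=A\wedge\langle\rho\rangle \mathit{Ht}_2\wedge\langle\rho\rangle \mathit{Big},\qquad Z_i=\langle\beta^i;\rho\rangle \mathit{Ht}_1,$$

$$\nu_j=\beta^{n+2};(\langle\rho\rangle \mathit{Ht}_{j-1})?;\beta .\qquad∎$$

### 6.6 Cyclic grammars are PSpace-hard for Reg↓

Here the only available freedom may be the number of times a single loop is repeated. We evaluate a quantified Boolean formula on the digits of this number. Göller and Lohrey [8] use that idea, with binary digits, for one-counter processes. We use a mixed radix given by primes.

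By Section 6.5 we may assume that $G$ is not explosive. Let $c$ be a primitive $A$-loop of depth $\ell$, and put $\sigma={\downarrow^\ell};A?$. Let the input be $Q_nz_n\cdots Q_1z_1\,\psi$.

Let $p_1,\dots,p_n$ be the first $n$ primes; their values are polynomial in $n$. Put $\Pi_i=p_1\cdots p_i$ and $\Pi_0=1$. For $0\le a<p_i$, define

$$\mathit{Res}_{i,a}=\langle\sigma^a;(\sigma^{p_i})^*\rangle[\sigma]\bot .$$

This says that some maximal $\sigma$-path has length $a$ modulo $p_i$. Define also

$$\mathit{Uniq}=[\sigma^*]\bigwedge_i\ \bigwedge_{a<b<p_i}\neg(\mathit{Res}_{i,a}\wedge \mathit{Res}_{i,b}),$$

$$D_i=\bigwedge_{j\le i}\mathit{Res}_{j,0},\qquad E_i=\bigwedge_{j\le i}\mathit{Res}_{j,p_j-1},\qquad\kappa_i=(\neg D_i?;\sigma)^* .$$

In any finite tree, consider the nodes reachable by $\sigma^*$ from a node satisfying $\mathit{Uniq}$. All maximal $\sigma$-paths from such a node have the same length modulo $\Pi_n$. Call this residue $k\in[0,\Pi_n)$ the *value* of the node. If $k>0$, the node has a $\sigma$-successor, and all its $\sigma$-successors have value $k-1$.

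Write $k=\sum_i k_i\Pi_{i-1}$ with digits $0\le k_i<p_i$. Then:

- $D_i$ holds iff the digits $k_1,\dots,k_i$ are all zero.
- $E_i$ holds iff these digits are all maximal.
- The values reached by $\kappa_i$ are exactly those in the interval $[\Pi_i\lfloor k/\Pi_i\rfloor,\,k]$.

It follows that $Z_i=\langle\kappa_{i-1}\rangle D_i$ holds iff $k_i=0$.

From a node satisfying $E_i$, the path $\mu_i=\kappa_i;E_{i-1}?$ reaches exactly the values obtained by choosing digit $i$ arbitrarily and keeping the others. So it can give $Z_i$ either truth value, and it preserves $Z_j$ for $j>i$.

Let $\Psi_0=\psi(Z_1,\dots,Z_n)$. Let $\Psi_i=\langle\mu_i\rangle\Psi_{i-1}$ if $Q_i=\exists$, and $\Psi_i=[\mu_i]\Psi_{i-1}$ otherwise. By induction, at a node satisfying $E_i$, the formula $\Psi_i$ holds iff $Q_iz_i\cdots Q_1z_1\,\psi$ is true under the assignment given by $Z_{i+1},\dots,Z_n$.

The reduction outputs the polynomial-size formula

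$$\langle\downarrow^*\rangle(\mathit{Uniq}\wedge E_n\wedge\Psi_n).$$

If it has a model, the input is true. Conversely, suppose the input is true, and consider $d_Ac^{\Pi_n-1}[s_A]$. By Lemma 3(c), the hole of $d_A$ has a unique maximal $\sigma$-path, of length $\Pi_n-1$. So this tree is a model, and its yield does not depend on the input. ∎

This completes the proof of Theorem 1.

## 7. Consequences

**Corollary 9.** The conditions in the first two rows of Theorem 1 are decidable. Having a fork is undecidable in either view, even for acyclic ε-free grammars. Hence, if P ≠ NP, it is undecidable whether PFMC$(G,L)$ is in P.

The undecidability parallels that of Wich's criterion [13].

*Proof.* Being explosive and being cyclic are standard derivability questions.

The primitive $A$-loops form an effectively regular tree language. If it is infinite, it contains loops of different heights, and hence of different traces. If it is finite, list its members and compare their traces. By Lemma 3(b), this decides whether there is a silent fork.

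For forks, take an instance $(u_i,v_i)_i$ of Post's correspondence problem. With fresh terminals $i$, $\#$ and $\diamond$, form the grammar

$$S\to T\#S\mid\diamond,\qquad T\to U\mid V,\qquad U\to u_iUi\mid u_ii,\qquad V\to v_iVi\mid v_ii .$$

A solution gives two $T$-trees with equal yields and different types, and hence a fork at $S$. If there is no solution, the grammar is unambiguous. It then has no fork, because Section 6.2 turns a fork into distinct parse trees of one word. ∎

The next corollary extends the result of [3] on non-recursive DTDs. As there, content models are given by finite automata.

**Corollary 10.** Reg satisfiability is in PSpace under DTDs for which no node of a valid document has two incomparable descendants carrying its own label.

*Proof.* Build a grammar whose nonterminals are the element names and the states of the content automata, taken disjoint. Its productions are:

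- $A\to q$ for each initial state $q$ of the automaton of $A$;
- $q\to Bq'$ for each transition from $q$ to $q'$ reading $B$;
- $q\to\varepsilon$ for each final state $q$.

Remove useless symbols. The valid documents are exactly the restrictions of the parse trees of $\varepsilon$ to their element nodes. Let $\mathit{El}$ and $\mathit{St}$ test for element names and for states. The document's child axis is $\downarrow;(\mathit{St}?;\downarrow)^*;\mathit{El}?$, and its next-sibling axis is $\to;\downarrow;\mathit{El}?$. Substituting these paths and their converses translates the formula.

By hypothesis, no element name $A$ satisfies $A\Rightarrow^*AA$. Suppose $q\Rightarrow^*qq$ for a state $q$ of the automaton of $A$. The copies of $q$ reached from $q$ without crossing an $A$-node lie on one branch, so $q\Rightarrow^*A$. Then $A\Rightarrow^*q\Rightarrow^*qq\Rightarrow^*AA$, a contradiction. The grammar is therefore non-explosive, and Theorem 2 applies. ∎

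**Remark.** The first three rows of Theorem 1 for Reg also hold for the automata of Section 4. For the NP bound, guess a good annotation along with the tree. In the last row, Section 5 reduces the problem to polynomially many parity games. Polynomial-time algorithms for parity games have recently been announced (see [5]), and with them that row is in P for automata too. Nothing else in this paper depends on those algorithms.
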